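# Flatness of the genus two DAHA by counting chords of a hexagon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arthamonov proved that the genus two spherical double affine Hecke algebra is a flat deformation of the coordinate ring of the $SL_2(\mathbb C)$-character variety, with an explicit presentation and monomial basis. His proof rests on several machine computations. We give a proof that can be checked by hand, for the same presentation and the same basis. A few relations among the chords of a hexagon bound the size of the algebra from above. Leading terms of difference operators bound it from below. Both bounds equal $(1+6u^2+6u^4+u^6)/(1-u)^6$.

## 1. Introduction

**Known results.** Arthamonov and Shakirov [AS] introduced an algebra $A_{q,t}$ generated by six difference operators. It carries an action of the mapping class group of the closed genus two surface $\Sigma_2$. Cooke and Samuelson [CS, Cor. 5.11], using a theorem of Lê, identified its specialization $t=q$ with the skein algebra of $\Sigma_2$. Arthamonov [A] then found a presentation and a monomial basis, proved flatness, and computed the classical limit.

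The proof in [A] uses computer algebra for:

- a 61-element Gröbner basis and its $q$-deformation;
- the verification that an ideal in 15 variables is radical;
- a comparison with the character variety, through a second Gröbner basis with 82 elements;
- the Casimir relation for the operators.

It also tests a Dehn twist on 106 relators. I know of no other proof. Sarafannikov's recent shorter presentation [S] is deduced from Arthamonov's theorem by further Gröbner computations.

**What is new.** We prove Arthamonov's theorem with none of these computations, taking only definitions from [A] and [AS]. The main step is a comparison of two generating functions, which gives the basis, flatness and faithfulness at once. It also shows that the classical limit is a domain, so the character variety can be identified by a short trace argument.

The proof gives a little more: a presentation over Laurent polynomials, an embedding into formal difference operators at *every* value of the parameters, and the Hilbert series.

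**Borrowed ideas.** Relations (R1) and (R2) below are Nelson–Regge relations [NR], drawn as chords as in [CP]. The operators $H_m$, and the expression of the Arthamonov–Shakirov operators through them, appear in [A+]. The lower bound is modelled on Dehn–Thurston coordinates and on the monopole bases of [BFN]. The Clifford algebra description of hyperelliptic character varieties is that of [FW].

## 2. Definitions and the theorem

Put $v=q^{1/4}$, $R=\mathbb C[v^{\pm1},t^{\pm1/4}]$, $\mathbf k=\operatorname{Frac}R$, and
$$h=v^2-v^{-2},\qquad \sigma=t^{1/2}v^{-2},\qquad \tau=\sigma+\sigma^{-1},\qquad \kappa=\tau^2+h^2=\frac{(t+1)(q^2+t)}{qt}.$$
Over $\mathbf k$, square brackets denote $[f,g]=(vfg-v^{-1}gf)/h$. An *$R$-field* is a field $K$ with a homomorphism $R\to K$.

### Chords

Label the vertices of a hexagon by $\mathbb Z/6$. The fifteen generators of [A] are its chords $x_{ij}=x_{ji}$:
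$$a_i=x_{i,i+1}=O_i,\qquad b_i=x_{i,i+2}=O_{i,i+1},\qquad c_i=c_{i+3}=x_{i,i+3}=O_{i,i+1,i+2}.$$
Their *lengths* are $1,2,3$. The length of a word is the sum of the lengths of its letters.

A *path* $m=j_0<\dots<j_r=n$, with steps at most 5, has value
$$v^{r-1}(-v^2)^{n-m-r}\,x_{j_0j_1}\cdots x_{j_{r-1}j_r}.$$
Thus an intermediate vertex contributes $v$ if it is visited and $-v^2$ if it is skipped. For $m<n\le m+5$, let $y_{mn}$ be the sum of the values of all paths from $m$ to $n$. We read its indices modulo 6. For example, $y_{12}=a_1$ and $y_{13}=va_1a_2-v^2b_1$. Splitting off the last step gives
$$y_{mn}=(-v^2)^{n-m-1}x_{mn}+\sum_{m<j<n}v(-v^2)^{n-j-1}y_{mj}x_{jn}.\tag{1}$$

For $i,j,k,l$ in cyclic order, put
$$P_{ijkl}=v^{-2}x_{ij}x_{kl}+v^2x_{jk}x_{li}-x_{ik}x_{jl}.$$
Also put
$$D_i=\sum_{r=1}^5(-v^2)^{3-r}y_{i,i+r}\,x_{i+r,i},\qquad \Omega_i=y_{i,i+2}b_i-v^2a_i^2-v^{-2}a_{i+1}^2.$$

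Let $\Lambda$ be the $R$-algebra generated by the chords with the following relations.

- **(R1)** Chords that neither cross nor share an endpoint commute.
- **(R2)** $vx_{ij}x_{jk}-v^{-1}x_{jk}x_{ij}=hx_{ik}$ for $i,j,k$ in cyclic order.
- **(R3)** $P_{ijkl}=\tau y_{mn}$ and $y_{mn}=y_{nm}$, where $m,n$ are the two remaining vertices.
- **(R4)** $D_i=\kappa$ and $\Omega_i=\Omega_{i+3}$.

Write $\Lambda_K=\Lambda\otimes_RK$.

### Arthamonov's algebras and basis

Let $\langle\,\cdot\,\rangle$ denote the average over the six rotations of the hexagon. In chord notation, the $\mathbf k$-algebra $\mathcal A_{q,t}$ of [A, Def. 1] has the 90 relations (R1), (R2) and the following 16.

- **(A1)** $P_{ijkl}=P_{jkli}$ for the six rotations of $(1,2,3,5)$.
- **(A2)** $v^2P_{jkli}-v^{-2}P_{ijkl}=h\tau y_{mn}$ for the six rotations of $(i,j,k,l;m,n)=(1,2,3,4;5,6)$, and for $(1,2,4,5;6,3)$ and its rotations by $\pm1$.
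- **(A3)** $C=0$, where
$$C=\tau\kappa+\big\langle c_1c_2c_3-(v^6+2v^{-2})a_1a_4c_3-2v^2a_1a_3a_5+\tau(2v^2+v^{-2})y_{13}b_1+\tau(1-v^{-4})a_1^2\big\rangle.$$

To match these with the printed formulas, use the following consequences of (R1) and (R2):
$$y_{13}=v^{-1}a_2a_1-v^{-2}b_1,\qquad y_{63}=a_2a_6a_1-v^{-1}a_6b_1-va_2b_6+c_3.$$
The last two lines of the printed $q$-Casimir relation are read with plus signs.

The commutative algebra $\mathcal A_{1,t}$ of [A, Def. 11] is defined over $\mathbb C(t^{1/4})$, with $v=1$. Its relations are $C=0$ and the eighteen *$J$-relations* $P_{ijkl}=\tau y_{mn}$ with $n-m\in\{1,2,3\}$. The same relations with $t^{1/4}=1$ define the $\mathbb C$-algebra $\mathcal A_{1,1}$.

Put $p_i=a_ia_{i+1}a_{i+2}$. Let $\mathbf B$ be the set of ordered monomials in $a_1,\dots,a_6,b_1,\dots,b_6,c_1,c_2,c_3$ that, as commutative monomials, are divisible by none of the following.

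- **(M1)** A product of two crossing chords.
- **(M2)** $p_1,\ p_2,\ p_3$.
- **(M3)** $p_ix$, where $i\in\{4,5,6\}$ and $x$ is a chord with an endpoint at $i$ or $i+3$.
- **(M4)** $a_ia_{i+1}b_i$, $\ a_{i+2}a_{i+3}^2b_i$, $\ a_{i-2}^2a_{i-1}b_i$, where $i\in\{1,2,3\}$.
- **(M5)** $a_ja_{j+1}b_ib_{i+2}$, where $j\equiv i \pmod 2$.

After repetitions and multiples of other entries are deleted, $15+3+22+9+12=61$ monomials remain. They are the leading monomials listed in [A, App. C], so $\mathbf B$ is Arthamonov's set. We will not need the lower terms of his 61 relators.

### Difference operators

For an $R$-field $K$, let $\mathcal D_K=K(X_1,X_2,X_3)[\delta_1^{\pm1},\delta_2^{\pm1},\delta_3^{\pm1}]$. Here $\delta_iX_i=v^2X_i\delta_i$, and all other pairs of variables commute. For $\{i,j,k\}=\{1,2,3\}$ put
$$\xi_i=X_i+X_i^{-1},\qquad H^i_m=\sum_{\varepsilon=\pm1}\frac{(vX_i^\varepsilon)^m}{X_i^\varepsilon-X_i^{-\varepsilon}}\,\delta_i^\varepsilon,$$
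$$E^{ij}_{m,n}=E^{ji}_{n,m}=\sigma H^i_{m+1}H^j_{n+1}-\xi_kH^i_mH^j_n+\sigma^{-1}H^i_{m-1}H^j_{n-1}.$$

With $(X_1,X_2,X_3)=(X_{12},X_{23},X_{13})$, the six generators of $A_{q,t}\subset\mathcal D_{\mathbf k}$ are the $\xi_i$ and the $E^{ij}_{0,0}$. When $v$ is not a root of unity, a formal operator is determined by its action on $K[\xi_1,\xi_2,\xi_3]$, by linear independence of characters. So it does not matter whether we regard $A_{q,t}$ as formal or actual operators.

We assign operators to chords by
$$x_{2i,2i+1}\mapsto\xi_i,\qquad x_{2i+1+m,\;2i+2+n}\mapsto E^{i,i+1}_{m,n}\qquad(i\in\mathbb Z/3,\ m\in\{-1,0\},\ n\in\{0,1\}).\tag{2}$$
This sends $O_1,\dots,O_6$ to the same operators as in [A].

**Theorem.**

**(a)** *$\Lambda$ is a free $R$-module with basis $\mathbf B$. In particular, the structure constants are Laurent polynomials, and $\mathbf B$ is a basis of every specialization. A terminating rewriting procedure expands any word in this basis.*

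**(b)** *The algebras $\mathcal A_{q,t}$, $\mathcal A_{1,t}$ and $\mathcal A_{1,1}$ are the specializations $\Lambda_K$ to their respective ground fields.*

**(c)** *For every $R$-field $K$, the assignment (2) defines an embedding $\Lambda_K\to\mathcal D_K$. In particular, $\mathcal A_{q,t}\cong A_{q,t}$. The associated graded algebra of $\Lambda_K$ for the length filtration has Hilbert series*
$$\mathcal H(u)=\frac{1+6u^2+6u^4+u^6}{(1-u)^6}.$$

**(d)** *$\mathcal A_{1,1}\cong\mathcal O(\operatorname{Hom}(\pi_1\Sigma_2,SL_2))^{SL_2}$.*

**(e)** *$\operatorname{Mod}(\Sigma_2)$ acts on $\Lambda$. The commutator induces an invariant Poisson bracket on $\Lambda/(v-1)$. At $t^{1/4}=1$, the isomorphism (d) identifies these with the natural action and the Goldman bracket.*

This contains Theorems 8, 24, 27 and 39 of [A], together with its Poisson statements. By (c), the specialization $t^{1/4}=v$ is the $t=q$ operator algebra, which is the skein algebra by [CS]. Thus, as in [A], the skein algebra has the same basis.

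## 3. The presentations: proof of (b)

For $i,j,k$ in cyclic order, (R2) gives the reordering rules
$$x_{ij}x_{jk}=v^{-2}x_{jk}x_{ij}+v^{-1}hx_{ik},\qquad x_{jk}x_{ij}=v^2x_{ij}x_{jk}-vhx_{ik}.\tag{3}$$

**Lemma 1.** *Suppose elements $x_{ij}$ of a $\mathbf k$-algebra satisfy (R1) and (R2). Then $P_{ijkl}=P_{jkli}$. If $P_{1234}=\tau a_5$, or one rotation of this relation, also holds, then (R3) holds and $D_i$ is independent of $i$.*

*Proof.* Put $Q=x_{jk}x_{li}-x_{ij}x_{kl}$. Moving $x_{jl}$ to the left by (3) gives
$$x_{ij}x_{jk}x_{jl}=x_{jl}x_{ij}x_{jk}+vhQ,\qquad x_{jk}x_{ij}x_{jl}=x_{jl}x_{jk}x_{ij}+v^{-1}hQ.$$
Since $x_{ik}=[x_{ij},x_{jk}]$, we obtain $x_{ik}x_{jl}-x_{jl}x_{ik}=hQ$. This is the first claim. We may therefore write $P^{mn}=P^{nm}$ for $P_{ijkl}$, where $m,n$ are the omitted vertices.

For $m\ne n,n+1$ we claim that
$$[a_n,P^{mn}]=P^{m,n+1},\qquad [a_n,y_{mn}]=y_{m,n+1}.\tag{4}$$
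In each term of $P^{mn}$ or $y_{mn}$, all factors but one commute with $a_n$. For the remaining factor, use $[a_n,x_{n+1,k}]=x_{nk}$ in the first case and $[a_n,x_{jn}]=vx_{jn}a_n-v^2x_{j,n+1}$ in the second.

By (4), the relation $P^{m,m+1}=\tau a_m$ implies $P^{mn}=\tau y_{mn}$ for every $n$. It also implies its own rotation:
$$P^{m+1,m+2}=[a_m,P^{m,m+2}]=\tau[a_m,[a_{m+1},a_m]]=\tau[b_m,a_m]=\tau a_{m+1}.$$
Here we used the identity $[f,[g,f]]=[[f,g],f]$. Since $P^{mn}=P^{nm}$, all of (R3) follows.

For $r,s\in\{0,1\}$, let
$$W_{rs}=\sum v^k(-v^2)^{4-k}x_{rj_1}x_{j_1j_2}\cdots x_{j_ks},$$
summed over $k\ge1$ and $2\le j_1<\dots<j_k\le5$. Then $W_{10}+v^8a_0=y_{16}=a_0$, so $W_{10}$ commutes with $a_0$. On the other hand, (3) gives
$$a_0W_{10}-W_{10}a_0=v^{-1}h(W_{00}-W_{11}).$$
Hence $W_{00}=W_{11}$.

Now $v^5D_i$ is the sum of the values of the paths from $i$ to $i+6$. Sort the paths for $D_0$ by whether they visit 1, and those for $D_1$ by whether they visit 6. This gives
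$$v^5D_0=va_0^2-v^2W_{00}=va_0^2-v^2W_{11}=v^5D_1.$$
Rotating the argument completes the proof. ∎

**Lemma 2.** *Let $v=1$ and $\tau\neq0$, and suppose commuting elements $x_{ij}$ satisfy the $J$-relations. Let $M$ be the skew matrix with $M_{ij}=x_{ij}$ for $1\le i<j\le6$. Then (R3) holds and $\tau D_i=\operatorname{Pf}M$ for all $i$.*

*Proof.* The row expansion of the Pfaffian says that $\sum_{j=2}^6(-1)^jP^{1j}M_{nj}$ equals $\operatorname{Pf}M$ for $n=1$ and vanishes for $n\ne1$.

For $n=5$, it gives $y_{12}x_{25}-y_{13}x_{35}+y_{14}x_{45}=a_5a_6$. By (1), this is $y_{15}=y_{51}$. For $n=6$, it then gives $y_{16}=y_{61}$ in the same way. These identities, their rotations and the $J$-relations imply (R3).

For $n=1$, we now get $\tau D_1=\operatorname{Pf}M$. The Pfaffian is invariant under rotation, because the sign of a matching is determined by its number of crossings. ∎

**Lemma 3.** *Relations (R1)–(R3) imply $C=\tau(\kappa-\langle D_1\rangle)$. If all $D_i$ are equal, they also imply $(1+v^{12})(\Omega_i-\Omega_{i+3})=0$.*

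*Proof.* Expand $c_1c_2c_3$ using, in turn, these instances of (R3):
$$c_1c_2=v^{-2}a_1a_4+v^2b_2b_5-\tau y_{36},\qquad b_5c_3=v^{-2}b_1a_5+v^2b_3a_6-\tau y_{24},$$
$$b_2b_1=v^{-2}a_2c_1+v^2a_1a_3-\tau a_5,\qquad b_2b_3=v^{-2}a_2a_4+v^2a_3c_2-\tau a_6.$$
After averaging, the result is
$$\langle c_1c_2c_3\rangle=\big\langle(v^6+2v^{-2})a_1a_4c_3+2v^2a_1a_3a_5\big\rangle-\tau\big\langle(1+v^4)a_1^2+v^2b_1y_{13}+y_{14}c_1\big\rangle.$$
By (R2), $b_1y_{13}-y_{13}b_1=h(a_2^2-a_1^2)$, which has average zero. Therefore
$$C=\tau\kappa-\tau\big\langle(v^4+v^{-4})a_1^2-(v^2+v^{-2})y_{13}b_1+y_{14}c_1\big\rangle=\tau(\kappa-\langle D_1\rangle).$$

For the second claim, rewrite the definition of $D_i$ as
$$D_i=\big(y_{i,i+3}c_i-a_{i+1}^2-a_{i+4}^2\big)-v^2\Omega_i-v^{-2}\Omega_{i-2}.$$
The expression in parentheses is unchanged by $i\mapsto i+3$. So $\omega_i=\Omega_i-\Omega_{i+3}$ satisfies $\omega_{i-2}=-v^4\omega_i$. Apply this three times. ∎

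*Proof of (b).* The scalars $\tau$ and $1+v^{12}$ are nonzero in all three ground fields. In $\mathcal A_{q,t}$, relation (A2) and the first claim of Lemma 1 give $P_{1234}=\tau a_5$. Lemmas 1 and 3 then give (R3) and (R4). In the two commutative algebras, use Lemmas 2 and 3.

Conversely, (R3) implies (A1), (A2) and the $J$-relations, and Lemma 3 gives $C=0$ in $\Lambda$. At $v=1$, relations (R1)–(R3) imply commutativity. ∎

## 4. The operators satisfy the relations

**Proposition 4.** *For every $R$-field $K$, the assignment (2) defines a homomorphism $\Lambda_K\to\mathcal D_K$.*

All coefficients lie in the ring obtained from $R[X_1^{\pm1},X_2^{\pm1},X_3^{\pm1}]$ by inverting the elements $v^{2r}X_i-v^{-2r}X_i^{-1}$, $r\in\mathbb Z$. This ring is stable under shifts and maps to every $K(X_1,X_2,X_3)$. So it suffices to work over $\mathbf k$. By Lemmas 1 and 3, we need only check (R1), (R2), $P_{3456}=\tau a_1$ and $D_3=\kappa$. These will follow from two product formulas, (8) and (9).

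### One variable

We omit the superscript $i$. From the definition of $H_m$,
$$\xi H_m=v^{-1}H_{m+1}+vH_{m-1},\qquad H_m\xi=vH_{m+1}+v^{-1}H_{m-1}.\tag{5}$$
Hence $[\xi,H_m]=H_{m-1}$ and $[H_m,\xi]=H_{m+1}$. Put $\Delta(X)=(X-X^{-1})(v^2X-v^{-2}X^{-1})$ and
$$G_m=\sum_{\varepsilon=\pm1}\frac{(v^2X^\varepsilon)^m}{\Delta(X^\varepsilon)}\delta^{2\varepsilon},\qquad \psi_m=-\sum_{\varepsilon=\pm1}\frac{(v^2X^\varepsilon)^m}{\Delta(X^\varepsilon)},\qquad \chi_m=\frac{X^m-X^{-m}}{X-X^{-1}}.$$
Multiplying out gives
$$v^{m-n}H_mH_n=G_{m+n}+\psi_{m-n},\qquad \psi_{m+1}-\psi_{m-1}=-v^{2m}\chi_m.\tag{6}$$
In particular, $\psi_1=\psi_{-1}$ and $\psi_2-\psi_{-2}=-h$. It also follows that
$$vH_{m+1}H_n-v^{-1}H_mH_{n+1}=-v^{m-n}\chi_{m-n}.\tag{7}$$

### Two product formulas

Write $E^{ij}_{m,n}=\sum_{\alpha=-1}^1\lambda_\alpha H^i_{m+\alpha}H^j_{n+\alpha}$, with $\lambda_{\pm1}=\sigma^{\pm1}$ and $\lambda_0=-\xi_k$. Apply (7) in $X_j$ and (6) in $X_i$. With $\mu=m-m'$ and $\nu=n-n'$, we get
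$$vE^{ij}_{m,n+1}E^{ij}_{m',n'}-v^{-1}E^{ij}_{m,n}E^{ij}_{m',n'+1}=-v^{\nu-\mu}\sum_{\alpha,\beta}\lambda_\alpha\lambda_\beta\,\chi^j_{\nu+\alpha-\beta}\big(G^i_{m+m'+\alpha+\beta}+\psi^i_{\mu+\alpha-\beta}\big).\tag{8}$$

The second formula has $d=m-n$, and $\psi$ is taken in the variable $X_2$:
$$\begin{aligned}
v^{d}E^{12}_{r,m}E^{23}_{n,s}&=\Phi_{r,m+n,s}+\tau\psi_dE^{13}_{r,s}-\psi_{d+1}E^{13}_{r+1,s-1}-\psi_{d-1}E^{13}_{r-1,s+1},\\
v^{-d}E^{23}_{n,s}E^{12}_{r,m}&=\Phi_{r,m+n,s}+\tau\psi_{-d}E^{13}_{r,s}-\psi_{-d-1}E^{13}_{r+1,s-1}-\psi_{-d+1}E^{13}_{r-1,s+1}.
\end{aligned}\tag{9}$$
The operator $\Phi$ is the same in both lines and depends only on the displayed indices.

To prove (9), expand its first left side by (5) and (6) into terms $H^1_\alpha G^2_\gamma H^3_\beta$ and $H^1_\alpha\psi_\gamma H^3_\beta$. Record either kind of term as the commutative monomial $Y^\alpha U^\gamma Z^\beta$. Write $\operatorname{ch}A=A+A^{-1}$. The $G$-part is then $Y^rZ^sU^{m+n}f_+$ and the $\psi$-part is $Y^rZ^sU^df_-$, where
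$$f_\pm=\big(\operatorname{ch}(\sigma YU/v)-\operatorname{ch}(Z/v)\big)\big(\operatorname{ch}(\sigma vZU^{\pm1})-\operatorname{ch}(vY)\big).$$
With $\operatorname{sh}A=A^{1/2}-A^{-1/2}$, we have $\operatorname{ch}A-\operatorname{ch}B=\operatorname{sh}(AB)\operatorname{sh}(A/B)$. Thus
$$f_\pm=\operatorname{sh}(\sigma YZUv^{-2})\,\operatorname{sh}(\sigma YZU^{\pm1}v^2)\,\operatorname{sh}(\sigma UY/Z)\,\operatorname{sh}(\sigma U^{\pm1}Z/Y).$$
So $f_+$ is symmetric in $Y$ and $Z$, and
$$f_-=\big(\operatorname{ch}(\sigma YZ)-\operatorname{ch}(U/v^2)\big)\big(\tau-\operatorname{ch}(UY/Z)\big).$$
The factor $\operatorname{ch}(U/v^2)$ acts as $\xi_2$, because $v^{-2}\psi_{m+1}+v^2\psi_{m-1}=\xi\psi_m$. This gives the first line of (9). Exchanging the variables 1 and 3 gives the second.

### Proof of Proposition 4

Call $\{2i,2i+1\}$ the $i$-th *block*. Moving an endpoint of a chord from $2i$ to $2i+1$ raises the index of $H^i$ by one. The assignment (2) respects cyclic permutations of the blocks.

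*Triangles containing a block.* Two of the three relations (R2) follow from (5). The third is $[E^{ij}_{m,n+1},E^{ij}_{m,n}]=\xi_j$. This is (8) with $\mu=\nu=0$: the $G$-terms cancel since $\chi_{-m}=-\chi_m$, and what remains is $-\chi^j_2(\psi^i_2-\psi^i_{-2})=h\xi_j$.

*Triangles meeting all three blocks.* Subtracting the two lines of (9), for $d=0$ and $d=1$, gives
$$E^{12}_{r,m}E^{23}_{m,s}=E^{23}_{m,s}E^{12}_{r,m},\qquad [E^{12}_{r,m+1},E^{23}_{m,s}]=E^{13}_{r+1,s-1}.$$
Let $e=3+r\in\{2,3\}$ and $f=6+s\in\{6,1\}$. The second identity says $[x_{e4},x_{4f}]=[x_{e5},x_{5f}]=x_{ef}$. This completes (R2).

*Disjoint chords.* If one chord is a block, commutation is clear. Otherwise, if the four endpoints meet all three blocks, the pair is $x_{e4},x_{5f}$ up to symmetry, and the first identity above applies. The only remaining case, up to symmetry, is $x_{34},x_{25}$. Here $x_{25}=[x_{56},x_{62}]$, and $x_{34}$ commutes with both entries. This proves (R1).

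*The relation $P_{3456}=\tau a_1$.* Take $r=s=0$ in the first line of (9), and subtract the case $(m,n)=(0,0)$ from the case $(1,-1)$. This gives
$$v^2x_{35}x_{46}-x_{34}x_{56}=\tau(\psi_2-\psi_0)x_{12}-(\psi_3-\psi_1)x_{36}=-v^2\tau x_{12}+v^4x_{45}x_{36},$$
as required. By Lemma 1, (R3) now holds.

*The relation $D_3=\kappa$.* By (4) and (5),
$$y_{35}=E^{12}_{0,-1},\qquad y_{36}=y_{63}=E^{13}_{-1,1},\qquad y_{31}=y_{13}=E^{13}_{-1,0}.$$
Hence
$$D_3=v^{-4}\xi_1^2+v^3\big(vE^{12}_{0,0}E^{12}_{0,0}-v^{-1}E^{12}_{0,-1}E^{12}_{0,1}\big)+v^{-1}\big(vE^{13}_{-1,1}E^{13}_{1,-1}-v^{-1}E^{13}_{-1,0}E^{13}_{1,0}\big).$$
By (8), this equals $v^{-4}\xi_1^2-v^2(S_1+S_2)$. With $G$ and $\psi$ in the variable $X_1$, the two sums are
$$\begin{aligned}
S_1&=-\Theta+\psi_2-(\tau^2-2+\xi_3^2)\psi_0+\tau\xi_2\xi_3\psi_{-1}-(\xi_2^2-1)\psi_{-2},\\
S_2&=\Theta+(\xi_3^2-1)\psi_0-\tau\xi_2\xi_3\psi_{-1}+(\tau^2-2+\xi_2^2)\psi_{-2}-\psi_{-4},
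\end{aligned}$$
where
$$\Theta=\sigma^2G_2-\sigma\xi_2\xi_3G_1+(\xi_2^2+\xi_3^2-2)G_0-\sigma^{-1}\xi_2\xi_3G_{-1}+\sigma^{-2}G_{-2}.\tag{10}$$
By (6),
$$S_1+S_2=\psi_2-\psi_{-4}-(\tau^2-1)(\psi_0-\psi_{-2})=-v^2+v^{-6}(\xi_1^2-1)-v^{-2}(\tau^2-2).$$
So $D_3=\tau^2+v^4+v^{-4}-2=\kappa$. ∎

## 5. The upper bound

Let $\mathbf B_{\le n}$ be the set of elements of $\mathbf B$ of length at most $n$.

**Proposition 5.** *In $\Lambda$, every word of length at most $n$ is an $R$-linear combination of $\mathbf B_{\le n}$.*

*Proof.* Filter $\Lambda$ by the pair (length, number of letters), ordered lexicographically. Write $\sim$ for equality in the associated graded algebra up to a factor $\pm v^r$. Note that $y_{13}\sim a_1a_2$ and $y_{14}\sim p_1$. Every relation below also holds after rotation.

By (R3), $b_ib_{i+1}\sim a_{i+1}c_i\sim b_{i+1}b_i$, and every other product of two crossing chords is $\sim0$. Together with (R1) and (R2), this shows that all chords commute up to $\sim$. Relations (R3) and (R4) also give
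$$p_i\sim p_{i+3},\qquad a_ia_{i+1}b_i\sim a_{i+3}a_{i+4}b_{i+3}.\tag{11}$$

Since $y_{15}=y_{51}$ and $y_{16}=y_{61}$, these two elements have lengths at most 2 and 1. Apply (1) to each of them, and use $D_1=\kappa$. Modulo words of smaller length, we get
$$y_{14}a_4\equiv v^2y_{13}b_3-v^4a_1c_2,\qquad y_{14}b_4\equiv v^2y_{13}c_3,\qquad y_{14}c_1\equiv0.\tag{12}$$
Reflecting the hexagon and reversing words preserves (R1)–(R3). So the first two congruences have mirror images, such as $b_5y_{14}\equiv v^2c_2y_{24}$. Taking the terms with four letters and using $p_i\sim p_{i+3}$, we find
$$p_ix\sim0\quad\text{whenever }x\text{ has an endpoint at }i\text{ or }i+3.\tag{13}$$

Next, apply (12) to both sides of $(y_{14}a_4)a_1=(y_{41}a_1)a_4$. This and its mirror image give
$$a_1^2a_2b_3\sim a_4^2a_5b_6,\qquad a_5a_6^2b_3\sim a_2a_3^2b_6.\tag{14}$$
In the same way, $b_5(y_{14}a_4)=(b_5y_{14})a_4$ gives the first relation in the next display. The other two follow from (11) and $b_ib_{i+1}\sim a_{i+1}c_i$:
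$$a_1a_2b_3b_5\sim p_2c_2\sim0,\qquad a_3a_4b_3b_5\sim a_1a_6^2c_2,\qquad a_5a_6b_3b_5\sim a_2a_3^2c_2.\tag{15}$$

The crossing relations and (11), (13), (14), (15) replace every monomial in (M1)–(M5) by zero or by another monomial of the same filtration degree. In the latter case the triple
$$(\text{degree in }b_1,\dots,b_6;\ \ \text{degree in }b_1,b_2,b_3;\ \ \text{degree in }a_3)$$
decreases lexicographically. So the replacements terminate, and $\mathbf B$ spans the associated graded algebra. Induction on the filtration finishes the proof. ∎

Each replacement comes from an explicit identity in $\Lambda$, so this proof is also the rewriting procedure in (a).

**Proposition 6.** *The generating function of $\mathbf B$ by length is coefficientwise at most $\mathcal H(u)$.*

*Proof.* Put
$$g=\frac u{1-u},\qquad z=\frac{1+u}{1-u},\qquad \beta=\frac{u^2}{1-u^2},\qquad \Gamma=\frac{1+u^3}{1-u^3}.$$
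Thus $z$ counts monomials in two $a$'s that do not contain both, and $\Gamma$ does the same for two $c$'s.

Counting by support, the monomials in the $a$'s divisible by no $p_i$ have series
$$N=1+6g+15g^2+14g^3+3g^4=\frac{1+2u+3u^2-2u^3-u^4}{(1-u)^4}.$$
Those that also avoid $a_1a_2$, $a_3a_4^2$ and $a_5^2a_6$ have series
$$N'=z^3+\frac{2u^2}{(1-u)^3}.$$
Indeed, such a monomial either avoids all of $a_1a_2,a_3a_4,a_5a_6$, or is $a_3a_4$ times a monomial in $a_1,a_3,a_6$, or is $a_5a_6$ times a monomial in $a_2,a_3,a_6$.

Since crossings are forbidden, every element of $\mathbf B$ falls into one of four classes. In the last three, it is divisible by no $p_i$.

1. *It is divisible by some $p_i$.* Then $i\in\{4,5,6\}$. By (M3), the quotient involves only the six chords avoiding $i$ and $i+3$. These are two $a$'s, two $b$'s and two crossing $c$'s. The series is $3u^3\Gamma/\big((1-u)^2(1-u^2)^2\big)$.

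2. *It contains no $b$.* At most one of the three $c$'s occurs. The series is $N(3\Gamma-1)/2$.

3. *Its $b$'s form a nonempty subset of $\{b_i,b_{i+3}\}$, where $i\in\{1,2,3\}$.* Two $c$'s are available, and (M4) applies exactly when $b_i$ occurs. The series is $3\Gamma\beta\big(N+N'/(1-u^2)\big)$.

4. *It contains two different $b$'s of the same parity.* No $b$ of the other parity occurs, and (M5) leaves $z^3$ for the $a$'s. One $c$ is available if exactly two $b$'s occur, and none if three do. The series is $2z^3\big(\beta^3+3\beta^2(\Gamma+1)/2\big)$.

The sum is $3\Gamma T_1+T_0$, where
$$T_1=\frac{u^3}{(1-u)^2(1-u^2)^2}+\Big(\beta+\frac12\Big)N+\frac{\beta N'}{1-u^2}+\beta^2z^3=\frac{(1+u+u^2)(1+u+4u^2+u^3+u^4)}{2(1-u)^5(1+u)},$$
$$T_0=(2\beta^3+3\beta^2)z^3-\frac N2=\frac{-1+6u^3-u^6}{2(1-u)^6}.$$
Therefore
$$3\Gamma T_1+T_0=\frac{3(1+4u^2-2u^3+4u^4+u^6)-1+6u^3-u^6}{2(1-u)^6}=\mathcal H(u).\qquad∎$$

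## 6. The lower bound: proof of (a) and (c)

Fix an $R$-field $K$. Let $F_n\subset\mathcal D_K$ be the span of the images of the words of length at most $n$. Let $\eta_n$ be the sum of the coefficients of $1,u,\dots,u^n$ in $\mathcal H(u)$.

**Proposition 7.** $\dim_KF_n\ge\eta_n$.

*Proof.* We have $E^{ij}_{m,n}\in F_{1+|m|+|n|}$. This holds for the chords in (2), and the recursion (5) extends it to all indices. Hence, with $j=i+1$,
$$L^i_m:=vE^{ij}_{m,0}E^{ij}_{0,0}-v^{-1}E^{ij}_{m,-1}E^{ij}_{0,1}\in F_{4+|m|}.$$

Order the monomials in the $\delta$'s lexicographically. Up to powers of $v$, the leading terms of $E^{ij}_{m,n}$ and $L^i_m$ are
$$X_i^mX_j^n\,\varphi_{ij}\,\delta_i\delta_j\qquad\text{and}\qquad X_i^m\,\varphi_i\,\delta_i^2,$$
where the rational functions $\varphi_{ij}$ and $\varphi_i$ are nonzero and independent of $m,n$. For $E$ this is clear from the definition. For $L$ it follows from (8). Indeed, $\varphi_1$ is the coefficient of $\delta_1^2$ in (10), which is nonzero because $\sigma\ne0$.

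Consider the following products, at first with all lower indices zero and with all $e$'s nonnegative:
$$(E^{12})^{e_3}(E^{23})^{e_1}(E^{31})^{e_2},\qquad (L^i)^f(E^{i,i+1})^{e}(E^{i,i-1})^{e'}\quad(i\in\mathbb Z/3,\ f\ge1).$$
Their leading exponents $(\nu_1,\nu_2,\nu_3)$ are pairwise distinct. Those of the first kind satisfy the triangle inequalities. Those of the second kind satisfy $\nu_i-\nu_{i+1}-\nu_{i-1}=2f>0$. Within each family, $\nu$ determines the product.

Now modify each product, for each $i$, as follows.

- If $\nu_i>0$, fix one factor involving $\delta_i$ and set its $X_i$-index to an arbitrary $m_i\in\mathbb Z$.
- If $\nu_i=0$, multiply by $\xi_i^{m_i}$ with an arbitrary $m_i\ge0$.

This adds $\sum|m_i|$ to the bound on the length. It multiplies the leading coefficient by a power of $v$ times
$$\prod_{\nu_i>0}X_i^{m_i}\prod_{\nu_i=0}\xi_i^{m_i}.$$
For fixed $\nu$, these functions are linearly independent. So all the modified products are linearly independent.

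Count them by their bound on the length. An index with $\nu_i>0$ contributes $z$, and an index with $\nu_i=0$ contributes $1/(1-u)$. The first kind gives
$$\frac1{(1-u)^3}+\frac{3gz^2}{1-u}+(3g^2+g^3)z^3=\frac{1+6u^2+3u^4-2u^6}{(1-u)^6}.$$
The second kind gives
$$\frac{3u^4}{1-u^4}\,z\Big(\frac1{1-u}+gz\Big)^2=\frac{3u^4+3u^6}{(1-u)^6}.$$
The sum is $\mathcal H(u)$. ∎

*Proof of (a) and (c).* By Propositions 4 and 5, the image of $\mathbf B_{\le n}$ spans $F_n$. By Propositions 6 and 7,
$$|\mathbf B_{\le n}|\le\eta_n\le\dim_KF_n.$$
So equality holds throughout, and the elements of $\mathbf B$ map to linearly independent operators. Since $\mathbf B$ spans $\Lambda_K$, the map is injective and the Hilbert series is $\mathcal H(u)$.

For $K=\mathbf k$, the image is $A_{q,t}$, because every chord is an iterated bracket of the $a_i$. This proves (c). Independence over $\mathbf k$ implies independence over $R$, which proves (a). ∎

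At $v=1$, the ring $\mathcal D_{\mathbb C}$ is a commutative domain of transcendence degree 6. Hence

$$\mathcal A_{1,1}\text{ is a domain of dimension at most }6.\tag{16}$$

## 7. The character variety: proof of (d)

Let $\pi=\pi_1\Sigma_2$ and $\mathcal O=\mathcal O(\operatorname{Hom}(\pi,SL_2))$, and let $\rho:\pi\to SL_2(\mathcal O)$ be the universal representation. We use two classical facts: $\mathcal O^{SL_2}$ is generated by the traces $\operatorname{tr}\rho(w)$, $w\in\pi$ [P], and it has dimension at least 6 [G1].

The hyperelliptic covering identifies $\pi$ with the subgroup of even words in
$$\Pi=\langle e_1,\dots,e_6\mid e_i^2=1,\ e_1\cdots e_6=1\rangle.$$
Put $x_{ij}=\operatorname{tr}\rho(e_ie_j)$, and let $S\subset\mathcal O^{SL_2}$ be the subalgebra these elements generate. This is the assignment used in [A], whose generators $X_1,Y_1,X_2,Y_2$ of $\pi$ are $e_3e_2,\ e_1e_2,\ e_6e_5e_4e_6,\ e_5e_6$.

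Induce $\rho$ to $\Pi$, and let $\gamma_i$ be the $4\times4$ block antidiagonal matrix representing $e_i$. By Cayley–Hamilton, $\gamma_i\gamma_j+\gamma_j\gamma_i$ is block diagonal with scalar blocks. It commutes with $\gamma_i$, so the two scalars agree:
$$\gamma_i\gamma_j+\gamma_j\gamma_i=x_{ij},\qquad\gamma_i^2=1.$$
Thus $(w,w')=ww'+w'w$ is an $S$-valued bilinear form on $V=\sum S\gamma_i$. Moving $w_1$ once around the trace gives the row expansion of a Pfaffian. So, by induction,
$$\operatorname{Tr}(w_1\cdots w_{2r})=2^{2-r}\operatorname{Pf}\big((w_i,w_j)\big)_{i<j}\qquad(w_i\in V).\tag{17}$$

*The relations hold.* For $m\ne n$, put $A=\gamma_{m+1}\cdots\gamma_{n-1}$ and $B=\gamma_{n+1}\cdots\gamma_{m-1}$, taken in cyclic order. Then $\gamma_mA\gamma_nB=1$.

For $w\in V$ we have $\gamma_jw\gamma_j=(w,\gamma_j)\gamma_j-w$. The two terms correspond to visiting and skipping the vertex $j$. Hence $w=A^{-1}\gamma_mA$ lies in $V$ and satisfies $(w,\gamma_n)=y_{mn}$. Moreover,
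$$BA=\gamma_nw.\tag{18}$$
Taking traces and using (17) gives $P^{mn}=2y_{mn}$. These are the $J$-relations, since $\tau=2$.

Applying (17) to $\gamma_1\cdots\gamma_6=1$ gives $\operatorname{Pf}M=8=\tau\kappa$. By Lemmas 2 and 3, this is $C=0$. We obtain a homomorphism $\mathcal A_{1,1}\to\mathcal O^{SL_2}$ with image $S$.

*It is surjective.* Modulo the $S$-span of the $\gamma_i\gamma_j$, a word of four $\gamma$'s can be reordered at the cost of a sign. If it has a repeated letter, it therefore lies in this span. If not, the same holds by (18). By induction, every even word lies in this span. Taking the trace of the first diagonal block shows that all traces of $\rho$ lie in $S$.

*It is injective.* By (16), a proper quotient of $\mathcal A_{1,1}$ has dimension at most 5. ∎

## 8. Mapping classes and the Poisson bracket: proof of (e)

By Birman and Hilden [BH], $\operatorname{Mod}(\Sigma_2)$ is generated by five Dehn twists $d_1,\dots,d_5$. They lift the half twists
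$$e_i\mapsto e_{i+1},\qquad e_{i+1}\mapsto e_{i+1}e_ie_{i+1}.$$
The defining relations are the braid relations, $(d_1\cdots d_5)^6=1$, and the condition that $d_1\cdots d_5d_5\cdots d_1$ is central with square 1.

*The action.* The rotation $I:x_{ij}\mapsto x_{i+1,j+1}$ is an automorphism of $\Lambda$. The automorphism $\delta_1\mapsto vX_1\delta_1$ of $\mathcal D_{\mathbf k}$ sends $H^1_m$ to $H^1_{m+1}$. By (5), it acts on chords by the case $i=2$ of
$$d_i:\quad x_{ki}\mapsto x_{k,i+1},\qquad x_{k,i+1}\mapsto va_ix_{k,i+1}-v^2x_{ki}\qquad(k\ne i,i+1),\tag{19}$$
with all other chords fixed. This substitution is invertible over $R$, so by (c) it is an automorphism of $\Lambda$. Conjugating by powers of $I$ gives all the $d_i$. They agree with the automorphisms in [A].

We check the group relations over $\mathbf k$. There $d_i(a_{i\pm1})=[a_{i\pm1},a_i]$, and $d_i$ fixes the other $a_j$. It follows that $d_i$ commutes with $d_{i+3}$. Also $d_2$ commutes with $d_4$, since they are substitutions in different variables. By rotation, $d_i$ commutes with $d_{i+2}$.

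By (R2), $d_id_{i+1}(a_i)=a_{i+1}$ and $d_{i+1}d_i(a_{i+1})=a_i$. So $d_1\cdots d_5$ agrees with $I$ on $a_1,\dots,a_4$, and $d_5\cdots d_1$ agrees with $I^{-1}$ on $a_2,\dots,a_5$. Any four consecutive $a_i$ generate $\Lambda_{\mathbf k}$, since $P_{1234}=\tau a_5$. Therefore
$$d_1\cdots d_5=I,\qquad d_5\cdots d_1=I^{-1}.$$
The identity $Id_1=d_2I$ now reduces to $d_1d_2d_1=d_2d_1d_2$, and rotation gives the other braid relations. So all the Birman–Hilden relations hold.

At $v=1$, formula (19) is the effect of the half twist on $x_{jk}=(\gamma_j,\gamma_k)$, because $\gamma_{i+1}\gamma_i\gamma_{i+1}=a_i\gamma_{i+1}-\gamma_i$. So the isomorphism (d) is equivariant.

*The bracket.* Since $\Lambda$ is $R$-free and $\Lambda/(v-1)$ is commutative, the formula
$$\{f,g\}=\frac{fg-gf}{4(v-1)}\bmod(v-1)$$
defines a Poisson bracket on $\Lambda/(v-1)$. It is invariant under all $R$-algebra automorphisms of $\Lambda$. By (R1) and (R2),
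$$\{a_i,a_{i+1}\}=b_i-\tfrac12a_ia_{i+1},\qquad \{a_i,a_j\}=0\quad(j\ne i\pm1).$$

The loops $e_ie_{i+1}$ represent six simple curves on $\Sigma_2$. Consecutive curves meet once, and the others are disjoint. Goldman's formula [G2] gives bracket zero for disjoint curves. For curves $\alpha,\alpha'$ meeting once positively, it gives $\operatorname{tr}\alpha\alpha'-\frac12\operatorname{tr}\alpha\operatorname{tr}\alpha'$. By rotational symmetry the six intersections have the same sign, and we orient $\Sigma_2$ to make it positive. So the two brackets agree on $a_1,\dots,a_6$.

These six elements are algebraically independent in $\mathcal A_{1,1}\subset\mathcal D_{\mathbb C}$. Indeed, $a_2,a_4,a_6$ are the $\xi_i$, and distinct monomials in $a_1,a_3,a_5$ have distinct leading exponents. By (16), they form a transcendence basis. In characteristic zero, a biderivation of a domain is determined by its values on a transcendence basis. So the two brackets coincide. This completes the proof of the Theorem. ∎
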